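\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\out}{\mathit{out}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\test}{\mathsf{test}}
\let\emptyset\varnothing

\title{A Tight Translation from Alternating Automata\\ to Parity and COCOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chains of co-B\"uchi automata (COCOA) represent omega-regular languages canonically. Ehlers and Khalimov translate a weak alternating automaton with $n$ states into its COCOA, into a deterministic parity automaton (DPA), and into a limit-deterministic B\"uchi automaton, each in time $2^{2^{O(n)}}$. The classical constructions give the explicit bound $2^{O(n3^n)}$, whereas counting suffix languages cannot give a lower bound beyond $2^{\Theta(2^n/\sqrt n)}$.

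We close this gap: the translations into COCOA and DPA cost $2^{\Theta(2^n)}$, in both size and time. Our procedure builds a DPA with at most $2^{2^{n+3}}$ states. Over a seven-letter alphabet, a single COCOA level can need $2^{(1-o(1))2^{n-4}}$ states. Limit-deterministic automata are cheaper and cost $2^{\Theta(2^n/\sqrt n)}$. We also drop the weakness assumption. For alternating parity automata with a fixed number $k\ge2$ of colors, the cost of COCOA and DPA is $2^{\Theta((k+1)^n/\sqrt n)}$. For arbitrary $k$, we determine the exponent up to a factor polynomial in $n$.
\end{abstract}

\section{Introduction}

A canonical form is useful only if one can afford to compute it. For omega-regular languages, Ehlers and Schewe~\cite{ES22} derived a canonical form from the notion of the \emph{natural color} of a word. The words of natural color at least $\ell$ form a co-B\"uchi language, which has a canonical minimal history-deterministic automaton~\cite{AK22}. The chain of these automata is the \emph{COCOA} of the language.

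Specifications usually come as formulas of LTL or of linear dynamic logic (LDL). Both logics translate into weak alternating automata (WAA) with linearly many states~\cite{FZ17}. The main theorem of Ehlers and Khalimov~\cite{EK26} says that the COCOA of a WAA with $n$ states can be computed in time $2^{2^{O(n)}}$. They obtain the same bound for deterministic parity automata (DPA) and limit-deterministic B\"uchi automata (LDBA), and they show that two exponentials are needed.

A bound of this form leaves much open, since a change of the hidden constant has a superpolynomial effect. The best explicit bound we know for general WAA is $2^{O(n3^n)}$. It comes from the breakpoint construction~\cite{MH84} followed by determinization~\cite{Saf88,Pit07}. On the other side, a WAA has only $2^{O(2^n/\sqrt n)}$ suffix languages, so lower bounds inherited from finite words stop there. Hence we ask: \emph{what does the translation really cost?}

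In this paper, we answer the question for all three targets. For COCOA and DPA we also remove the assumption that the input is weak. The table gives the \emph{logarithm} of the worst-case number of states. Each upper bound also bounds the logarithm of the running time, apart from a factor polynomial in the input size.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Input ($n$ states) & Output & Logarithm of the cost & Statement\\
\hline
weak & COCOA, DPA & $\Theta(2^n)$ & Thm.~\ref{thm:main}, Prop.~\ref{prop:lower}\\
weak & LDBA & $\Theta(2^n/\sqrt n)$ & Thm.~\ref{thm:ldba}\\
B\"uchi, co-B\"uchi & COCOA, DPA & $\Theta(3^n/\sqrt n)$ & Thm.~\ref{thm:parity}, Prop.~\ref{prop:paritylower}\\
$k\ge2$ colors, $k$ fixed & COCOA, DPA & $\Theta((k+1)^n/\sqrt n)$ & Thm.~\ref{thm:parity}, Prop.~\ref{prop:paritylower}\\
$k$ colors, $2\le k\le n$ & COCOA, DPA & $k!\,(k+1)^{n-k+1}\,n^{\pm O(1)}$ & Thm.~\ref{thm:parity}, Prop.~\ref{prop:paritylower}\\
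\hline
\end{tabular}
\end{center}

\paragraph{WAA $\to$ DPA and COCOA.}
The set of states that accept a suffix determines the set of states that accept the suffix starting one letter earlier. A word therefore defines a forest with $2^n$ nodes per moment. In a WAA, the true sequence of sets is an extremal branch of this forest, block by block. We show how to evaluate a parity condition with $d$ colors on such a branch using $O(\log d)$ bits per node. We apply this once per block, and the costs form a convergent series.

\paragraph{Lower bound.}
We read a WAA as a machine with Boolean registers and monotone instructions. For a suitable language, the natural color of a word measures the longest chain of register contents that the instructions keep apart. To follow such chains, one COCOA level must remember a bit for almost half of all register contents.

\paragraph{WAA $\to$ LDBA.}
The true branch is determined by one number per block. An LDBA guesses these numbers and verifies them with four monotone Boolean functions.

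\paragraph{Paper structure.}
Section~\ref{sec:prelim} fixes notation and lists the known facts we use. Section~\ref{sec:weak} gives the translation into DPA and COCOA, and its lower bound. Section~\ref{sec:ldba} treats LDBA, and Section~\ref{sec:parity} treats alternating parity automata. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

In a word $w=a_1a_2\ldots$, \emph{moment} $t\ge0$ is the point just before $a_{t+1}$. Logarithms are binary. An \emph{up-set} is an upward-closed subset of an ordered set, and a \emph{down-set} is a downward-closed one. Let $D(m)$ be the number of up-sets in the powerset of an $m$-element set.

\begin{fact}[\cite{Han66}]\label{fact:dedekind}
$D(m)\le 3^{\binom{m}{\lfloor m/2\rfloor}}$. Hence $\log D(m)=O(2^m/\sqrt{m+1})$.
\end{fact}

\subsection{Forests}

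A \emph{forest} is a sequence of maps $f_t:P_t\to P_{t-1}$, $t\ge1$, between finite nonempty sets. The \emph{parent} of a node $x\in P_t$ is $f_t(x)$. Its ancestor at moment $s\le t$ is $f_{s,t}(x)$, where $f_{s,t}=f_{s+1}\circ\dots\circ f_t$. A \emph{branch} is a sequence $(x_t)_{t\ge0}$ with $x_{t-1}=f_t(x_t)$ for all $t\ge1$. The first of the following properties is immediate, and the second is K\"onig's lemma.
\begin{itemize}
\item[(F1)] Branches that differ at some moment differ at all later moments.
\item[(F2)] If $S_t\subseteq P_t$ is nonempty and $f_{t+1}(S_{t+1})\subseteq S_t$ for all $t\ge s$, then some branch lies in $S_t$ for all $t\ge s$.
\end{itemize}
Suppose that all $P_t$ equal one ordered set with a greatest element $\top$, and that all $f_t$ are monotone. Then $f_{s,t}(\top)$ decreases with $t$, so it stabilizes at some $T_s$. The sequence $T$ is a branch and lies above every branch. We call it the \emph{top branch}. If $y\ge T_t$, then $T_s\le f_{s,t}(y)\le f_{s,t}(\top)$, which gives:
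\begin{itemize}
\item[(F3)] For each $s$ and all large enough $t$, every $y\ge T_t$ satisfies $f_{s,t}(y)=T_s$.
\end{itemize}

\subsection{Alternating automata}

An \emph{alternating parity automaton} $\mc A=(\Sigma,Q,q_0,\delta,\alpha)$ has a coloring $\alpha:Q\to\mathbb N$ and, for each state $q$ and letter $a$, a positive Boolean formula $\delta(q,a)$ over $Q$. We allow the constants true and false; they can be replaced by two sink states. We write $n=|Q|$, and $|\mc A|$ for the length of the description of $\mc A$. Each letter defines a monotone map on $2^Q$,
\[
f_a(x)=\{q\mid x\models\delta(q,a)\},
\]
and we put $f_{a_1\ldots a_t}=f_{a_1}\circ\dots\circ f_{a_t}$.

Acceptance of $w$ is defined by a game. In position $(t-1,q)$, the \emph{chooser} picks a set $x$ with $q\in f_{a_t}(x)$. The \emph{opponent} picks $q'\in x$, and the play moves to $(t,q')$. A player who cannot move loses. The chooser wins an infinite play if the least color seen infinitely often is even. Let $W_t$ be the set of states $q$ such that she wins from $(t,q)$. The word is accepted if $q_0\in W_0$. The sequence $W$ is a branch of the forest $(f_{a_t})_t$. Replacing all maps by their Boolean duals and complementing the winning condition complements the sets $W_t$~\cite{MS87}.

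For a finite word $u$, let $\Phi_u=\{x\mid q_0\in f_u(x)\}$. This up-set determines the suffix language after $u$, and $\Phi_{ua}=f_a^{-1}(\Phi_u)$.

The automaton is \emph{weak} if $Q$ is partitioned into nonempty \emph{blocks} $Q_1,\dots,Q_r$ with two properties. First, the formulas for $Q_j$ mention only states of $Q_j$ and of $Q_{<j}=Q_1\cup\dots\cup Q_{j-1}$. Second, each block is \emph{accepting} (all its colors are $0$) or \emph{rejecting} (all its colors are $1$). The \emph{block order} on $2^{Q_j}$ is inclusion for an accepting block and reverse inclusion for a rejecting one. Inside a block, the game is a safety or a reachability game. The usual fixpoint description of their winning regions reads as follows.

\begin{fact}[standard; cf.~\cite{PW17,LSV23}]\label{fact:weak}
In a WAA, $(W_t\cap Q_j)_t$ is the top branch, in the block order, of the forest on $2^{Q_j}$ with the maps
$x\mapsto Q_j\cap f_{a_t}\big(x\cup(W_t\cap Q_{<j})\big)$.
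\end{fact}

\subsection{Parity automata and COCOA}

A \emph{tDPA} is a deterministic automaton with colors on its transitions. It accepts if the least color seen infinitely often is even. A \emph{tNCA} is a nondeterministic automaton whose accepting runs are those that eventually use only accepting transitions. It is \emph{safe-deterministic} if each state has at most one accepting transition per letter. NBA stands for nondeterministic B\"uchi automaton.

We use the definition of COCOA in the form given in~\cite{EK26}. Let $L$ be omega-regular and let $J$ be an infinite set of moments. An \emph{injection} into $w$ at $J$ inserts, at every moment of $J$, a finite word that does not change the current suffix language of $L$. If $L$ is prefix-independent, then any finite words may be inserted. Put $L^0=\Sigma^\omega$. For $\ell\ge1$, a word $w\in L^{\ell-1}$ belongs to $L^\ell$ if, for every $J$, some injection into $w$ at $J$ produces a word of $L^{\ell-1}\cap L$ (for even $\ell$) or of $L^{\ell-1}\setminus L$ (for odd $\ell$). The \emph{levels} of the COCOA of $L$ are the canonical history-deterministic tNCAs of~\cite{AK22} for the nonempty languages $L^1,L^2,\ldots$.

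\begin{fact}[\cite{ES22,AK22}]\label{fact:cocoa}
Every COCOA level is safe-deterministic. Given a tDPA with $N$ states and colors at most $d$, the COCOA of its language can be computed in polynomial time. It has at most $d$ levels, each with at most $N$ states.
\end{fact}

\section{Translating WAA into tDPA and COCOA}\label{sec:weak}

\subsection{High-level idea}

Suppose the sets $W_t\cap Q_1$ were supplied with the input. We could then delete $Q_1$ and obtain a tDPA by induction. Since they are not supplied, we run one copy of that tDPA for every node of the forest of $Q_1$. Each node then emits a color, and we need the least color that the top branch emits infinitely often.

This is easy if the forest has only one branch. Each node keeps, in a \emph{buffer}, the least color its ancestors have emitted recently. We freeze the buffers into a \emph{snapshot}, which children inherit from their parents. When all nodes agree on the snapshot value, we report that value and take the next snapshot.

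With several branches the nodes may disagree forever. While waiting, we therefore start a second instance of the method on a smaller set of nodes, then a third, and so on. A node takes part in an instance only if it lies strictly above a disagreeing node of the previous one. As a result, one bit per node describes the domains of all instances together.

\subsection{Evaluating a parity condition on the top branch}

Let $P$ be the powerset of a set with $m\ge1$ elements, ordered by inclusion or by reverse inclusion. Let $d\ge2$ be even, and let $C=\{0,\dots,d-1\}$. The automaton below reads pairs $(f_t,p_t)$, where $f_t:P\to P$ is monotone and $p_t:P\to C$ is arbitrary.

A \emph{frame} is a triple $F=(X,g,b)$. It consists of an up-set $X\subseteq P$, a snapshot $g:X\to C$, and a buffer $b:X\to C$. If $X\ne\emptyset$, then $\top\in X$, and we call $z\in X$ a \emph{dissenter} if $g(z)\ne g(\top)$. Let
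\[
U(F)=\{x\in X\mid x\ge z\text{ for some dissenter }z,\text{ and }x\le z\text{ for no dissenter }z\}.
\]
This is an up-set that contains no dissenter. If $g$ is not constant, then $\top\in U(F)$.

\begin{definition}[stack automaton]\label{def:stack}
A state is a sequence of frames $F_0,\dots,F_h$, where $F_i=(X_i,g_i,b_i)$. The initial state has one frame, with $X_0=P$ and $g_0=b_0=d-1$. The transition on $(f,p)$ has two steps.

\smallskip\noindent
Step 1. Replace every frame $(X,g,b)$ by $\big(f^{-1}(X),\ g\circ f,\ \min(b\circ f,p)\big)$.

\smallskip\noindent
Step 2. For $i=0,1,\ldots$, do the following until (b) or (c) applies.
\begin{itemize}
\item[(a)] If $i\ge1$ and $F_i$ exists, restrict $F_i$ to $X_i\cap U(F_{i-1})$.
\item[(b)] If $F_i$ does not exist or $X_i=\emptyset$, \emph{create} $F_i$: set $X_i=U(F_{i-1})$, $g_i=b_{i-1}|_{X_i}$ and $b_i=d-1$. The transition gets color $i\cdot d$.
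\item[(c)] Otherwise, if $g_i$ is constant with value $v$, \emph{report} $v$: set $g_i=b_i$ and then $b_i=d-1$. The transition gets color $i\cdot d+v$.
\end{itemize}
In cases (b) and (c), delete all frames with an index greater than $i$. We call $i$ the \emph{index} of the transition.
\end{definition}

We always have $X_0=P$, so (b) never applies to $i=0$. Step 2 moves past a frame only if that frame has a dissenter. Hence all sets $U(F_{i-1})$ above are defined and nonempty.

\begin{example}
Let $P=\{\bot,\top\}$ and $d=2$, with $p_t(\bot)=0$ and $p_t(\top)=1$. If all $f_t$ are the identity, then $\bot$ is a dissenter of $F_0$ forever after the first step. The second step creates $F_1$ on $\{\top\}$. All later steps have color $3$, so the input is rejected. If instead $f_t$ is eventually the constant map to $\bot$, then the top branch is eventually $\bot$. Now $F_0$ eventually reports $0$ in every step, and the input is accepted.
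\end{example}

\begin{lemma}\label{lem:size}
The stack automaton has at most $(2d^3)^{2^m}$ reachable states, and its colors are smaller than $(m+1)d$.
\end{lemma}

\begin{proof}
Every reachable state satisfies two invariants for $1\le i\le h$:
\begin{itemize}
\item[(I1)] $X_i$ is a nonempty up-set contained in $U(F_{i-1})$;
\item[(I2)] there is a constant $c_i\in C$ such that $b_{i-1}=\min(c_i,g_i,b_i)$ on $X_i$.
\end{itemize}
Step 2 establishes (I1) for all frames it keeps. When $F_i$ is created, (I2) holds with $c_i=d-1$. It is preserved by Step 1 and by restriction. When $F_i$ reports $v$, it is preserved by replacing $c_i$ with $\min(c_i,v)$, and $F_{i+1}$ is deleted.

By (I1), each element of $X_i$ lies strictly above an element of $X_{i-1}$. Hence $h\le m$, which bounds the colors.

Let $\eta(x)=\max\{i\mid x\in X_i\}$. This function is monotone, determines all $X_i$, and is $0$ on the least element of $P$. For every other $x$, the previous observation gives
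\[
\eta(x)-\max_{y<x}\eta(y)\in\{0,1\}.
\]
These differences determine $\eta$, so there are at most $2^{2^m}$ possible functions $\eta$.

Besides $\eta$, record $g_{\eta(x)}(x)$ and $b_{\eta(x)}(x)$ for each $x\in P$. Also record $c_i$ and $g_{i-1}(\top)$ for $1\le i\le h$. These data determine the state. Indeed, for $i<\eta(x)$ we have $g_i(x)=g_i(\top)$ by (I1), and (I2) gives $b_i(x)$ by downward induction on $i$. Thus there are at most $2^{2^m}d^{2\cdot2^m+2m}$ states. The claim follows from $2m\le2^m$.
\end{proof}

\begin{lemma}\label{lem:correct}
The stack automaton accepts $(f_1,p_1)(f_2,p_2)\ldots$ if and only if $\liminf_t p_t(T_t)$ is even, where $T$ is the top branch of $(f_t)_t$.
\end{lemma}

\begin{proof}
Let $i$ be the least index that occurs infinitely often. Let $s$ be a moment after which no smaller index occurs. After $s$, the frames $F_0,\dots,F_{i-1}$ change only by Step 1 and by restriction, and $F_i$ is never deleted.

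\smallskip\noindent
\emph{Claim 1: if a frame exists at moment $t$ and is not created or deleted later, then its domain at moment $t$ contains $T_t$.}

At every later moment $t'$ the domain contains $\top$. The parent of a node in the domain belongs to the previous domain. Hence the domain at moment $t$ contains $f_{t,t'}(\top)$, which equals $T_t$ for large $t'$.

\smallskip\noindent
\emph{Claim 2: $F_i$ is created only finitely often.}

This is clear for $i=0$, so let $i\ge1$. Let $g$ be the snapshot of $F_{i-1}$ at moment $s$. Its snapshot at moment $t\ge s$ is a restriction of $g\circ f_{s,t}$. By Claim 1 and (F3), for large $t$ this snapshot has the value $g(T_s)$ on all $y\ge T_t$, including $\top$. From then on, no dissenter of $F_{i-1}$ lies above $T_t$, and the parent of a dissenter is a dissenter. Dissenters always exist, because $F_{i-1}$ does not report. By (F2), some branch eventually consists of dissenters, and this branch lies below $T$. Therefore $T_t\in U(F_{i-1})$ for all large $t$.

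If $F_i$ is created at such a late moment, its domain contains the current node of $T$. Step 1 and the restriction in (a) preserve this property. So the domain never becomes empty, and $F_i$ is not created again.

\smallskip
By Claim 2, $F_i$ reports infinitely often. Let $t_1<t_2<\dots$ be the moments of its reports after $s$ and after its last creation. By Claim 1, its domain contains $T_t$ for all $t\ge t_1$. The buffer is reset at $t_j$, becomes the snapshot at $t_{j+1}$, and is reported at $t_{j+2}$. Evaluating along $T$ shows that the value reported at $t_{j+2}$ is
\[
\min\{p_t(T_t)\mid t_j<t\le t_{j+1}\}.
\]
Transitions with an index greater than $i$ have colors at least $(i+1)d$. Hence the least color seen infinitely often is $i\cdot d+\liminf_t p_t(T_t)$. Since $d$ is even, the lemma follows.
\end{proof}

\subsection{Procedure to translate WAA into tDPA and COCOA}

\textbf{Procedure \textsc{WAAtoDPA}.}
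The input is a WAA $\mc A$. We assume $q_0\in Q_r$, since the blocks after that of $q_0$ are unreachable.
\begin{enumerate}
\item If $r=1$, return the automaton with the states $\Phi_u$. A transition has color $0$ if its target contains the greatest element of the block order, and color $1$ otherwise. Set $d=2$.
\item Otherwise let $m=|Q_1|$, and let $P=2^{Q_1}$ with the block order. Define a WAA $\mc A'$ with states $Q\setminus Q_1$ over $\Sigma\times P$. Its formula for $q$ and $(a,x)$ is $\delta(q,a)$ with the states of $x$ set to true and those of $Q_1\setminus x$ set to false.
\item Recursively obtain a tDPA $\mc D'$ for $\mc A'$ and an even number $d'$ exceeding all its colors.
\item Return the following tDPA $\mc D$, and set $d=(m+1)d'$. A state consists of a table $\tau$ from $P$ to states of $\mc D'$, and a state of the stack automaton for $P$ and $d'$. Initially, all entries of $\tau$ are the initial state of $\mc D'$. On letter $a$, let $f(x)=f_a(x)\cap Q_1$. For each $x\in P$, take the transition of $\mc D'$ from $\tau(f(x))$ on $(a,x)$. Its target is the new $\tau(x)$, and its color is $p(x)$. Feed $(f,p)$ to the stack automaton, and use the color that it produces.
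\end{enumerate}

\begin{theorem}\label{thm:main}
For a WAA $\mc A$ with $n$ states, \textsc{WAAtoDPA} constructs a tDPA for $L(\mc A)$ with at most $2^{2^{n+3}}$ states and at most $2^n$ colors. This tDPA and the COCOA of $L(\mc A)$ can be computed in time $2^{O(2^n)}\cdot\poly(|\mc A|)$.
\end{theorem}

\begin{proof}
We prove correctness by induction on $r$. For $r=1$, Fact~\ref{fact:weak} says that $f_u(\top)=W_0$ for all long prefixes $u$ of the input. So the colors are eventually $0$ if $q_0\in W_0$, and eventually $1$ otherwise.

For $r>1$, the top branch of the forest fed to the stack automaton is $T_t=W_t\cap Q_1$. Applying Fact~\ref{fact:weak} to the remaining blocks in turn shows that $\mc A$ accepts $a_1a_2\ldots$ if and only if $\mc A'$ accepts $(a_1,T_1)(a_2,T_2)\ldots$. At moment $t$, the entry $\tau(T_t)$ is the state of $\mc D'$ on the latter word, and $p_t(T_t)$ is the color of its last transition. Lemma~\ref{lem:correct} now gives $L(\mc D)=L(\mc A)$.

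Since $m+1\le2^m$, induction gives $d\le2^n$. Let $N$ and $N'$ be the numbers of states of $\mc D$ and $\mc D'$, and let $n'=n-m$. By Lemma~\ref{lem:size}, $N\le(2d'^3N')^{2^m}$. With $d'\le2^{n'}$ we get
\[
\frac{\log N}{2^n}\le\frac{\log N'}{2^{n'}}+\frac{1+3n'}{2^{n'}}.
\]
For $r=1$ the left side is at most $1$. The values $n'$ met in the recursion are distinct positive integers, so
\[
\frac{\log N}{2^n}\le1+\sum_{j\ge1}\frac{1+3j}{2^j}=8.
\]
A successor state can be computed in time polynomial in $2^n$ and $|\mc A|$. Exploring the reachable states and applying Fact~\ref{fact:cocoa} gives the time bound.
\end{proof}

\subsection{Lower bound for translating WAA into COCOA}\label{sec:lower}

We start with a fooling-set argument. Let $\mc X$ be a finite nonempty set. Suppose we have a nonempty word $u_A$ for each nonempty $A\subseteq\mc X$, and a word $v_x$ for each $x\in\mc X$. Call $u_Av_x$ \emph{positive} if $x\in A$, and \emph{negative} otherwise.

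\begin{lemma}\label{lem:fool}
Suppose a language $K$ contains every infinite product of positive words, and contains no word that ends in an infinite product of negative words. Then every safe-deterministic tNCA for $K$ has at least $2^{|\mc X|}-1$ states.
\end{lemma}

\begin{proof}
We may assume that all states are reachable. The accepting transitions define a partial function $q\mapsto q\cdot u$. Call $q$ a \emph{survivor} if $q\cdot u$ is defined for every finite product $u$ of positive words.

A survivor exists. Otherwise, from any nonempty set of states, some product of positive words leads to a strictly smaller set. Repeating this gives a product $z$ such that $q\cdot z$ is undefined for all $q$. Then $z^\omega\in K$ would be rejected.

Suppose there are fewer than $2^{|\mc X|}-1$ states, and let $q$ be a survivor. All $q\cdot u_A$ are defined, so $q\cdot u_A=q\cdot u_{A'}$ for some $A\ne A'$. Say $x\in A\setminus A'$. Then $q\cdot u_{A'}v_x=q\cdot u_Av_x$ is again a survivor. Thus a negative word leads from every survivor to a survivor. Iterating gives an accepted word that ends in an infinite product of negative words, a contradiction.
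\end{proof}

\paragraph{The automata.}
Take Boolean registers $r_0,\dots,r_m$, and identify their contents with subsets of $\{0,\dots,m\}$. The alphabet has seven letters, each denoting a monotone map on contents:
\begin{itemize}
\item two permutations of the registers that generate all permutations;
\item the instructions $r_0:=r_0\wedge r_1$, \ $r_0:=r_0\vee r_1$, \ $r_0:=0$ \ and \ $r_0:=1$;
\item the letter $\test$, which denotes the identity.
\end{itemize}
The registers form the accepting block $Q_1$. The formula $\delta(r_i,a)$ is the expression for the new value of $r_i$. On this block, $f_u$ is therefore the effect of running the program $u$ from right to left.

We add a rejecting state $q_F$ and an accepting initial state $q_G$. Put $\delta(q_G,a)=q_G\wedge q_F$ for all $a$, $\delta(q_F,\test)=r_0\vee q_F$, and $\delta(q_F,a)=q_F$ for $a\ne\test$. The resulting WAA has $n=m+3$ states. Let $L$ be its language.

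In the rest of this subsection, maps and forests refer to the registers only. A branch $x$ is \emph{hit} at moment $t$ if $a_t=\test$ and $0\in x_t$. By Fact~\ref{fact:weak}, $w\in L$ if and only if the top branch is hit infinitely often. In particular, $L$ is prefix-independent.

By conjugating with permutations, we can apply the four instructions to arbitrary registers. In particular, we can copy one register to another. In the same way we get, for each $i$, a word $\test_i$ that denotes the identity and hits exactly the contents containing $i$.

\paragraph{The natural colors.}
An \emph{$\ell$-witness} for a finite or infinite factor of a word consists of $\lfloor\ell/2\rfloor+1$ paths through the corresponding part of the forest. They must form a strictly increasing chain at every moment, and the lowest $\lceil\ell/2\rceil$ of them must never be hit. Let $K^\ell$ be the set of infinite words that have a suffix with an $\ell$-witness. Then $K^0=\Sigma^\omega$ and $K^\ell\subseteq K^{\ell-1}$.

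\begin{lemma}\label{lem:colors}
$L^\ell=K^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
We use induction, so assume $L^{\ell-1}=K^{\ell-1}$. Let $\hat L$ be $L$ for even $\ell$, and the complement of $L$ for odd $\ell$.

First, $K^{\ell-1}\cap\hat L\subseteq K^\ell$. For odd $\ell$, the top branch of a word in $\hat L$ is hit finitely often, and hence so is every branch. An $(\ell-1)$-witness is then an $\ell$-witness on a later suffix. For even $\ell$, no path of an $(\ell-1)$-witness is hit, while the top branch is hit infinitely often. By (F1), the top branch is eventually strictly above these paths, and we add it to them.

Let $w\notin K^\ell$. By K\"onig's lemma, every moment starts a finite factor that has no $\ell$-witness. Choose $J$ so that all factors between consecutive moments of $J$ are of this kind. Every injection at $J$ keeps these factors, so its result is outside $K^\ell$. The result is then outside $K^{\ell-1}\cap\hat L$, and so $w\notin L^\ell$.

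Now let $w\in K^\ell$, and fix a witness and a set $J$. At the moments of $J$ before the witness starts, insert the empty word. At every other moment of $J$, let $y$ be the highest node of the witness, and proceed as follows.
\begin{itemize}
\item For odd $\ell$, insert a program without tests that clears all registers outside $y$.
\item For even $\ell$, insert $\test_i$, where $i$ belongs to $y$ but not to the second highest node.
\end{itemize}
The inserted words fix the nodes of the witness, so its paths extend through them. There the paths are ordered by monotonicity, and they are distinct because their ancestors are. The lowest $\lceil\ell/2\rceil$ paths are still not hit. Thus the result $w'$ is in $K^\ell\subseteq L^{\ell-1}$.

For odd $\ell$, every branch lies below $y$ at the left end of each insertion. By (F1), the highest path of the witness is then part of the top branch, and $w'\notin L$. For even $\ell$, the highest path is hit infinitely often, and hence so is the top branch. So $w'\in L$. In both cases $w\in L^\ell$.
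\end{proof}

\begin{proposition}\label{prop:lower}
There are WAA with $n$ states, seven letters and transition formulas of constant size whose COCOA has a level with at least $2^{(1-o(1))2^{n-4}}$ states. Every tDPA for their languages has at least as many states.
\end{proposition}

\begin{proof}
We use the automata above, with $m$ large. Let $c=\lfloor m^{2/3}\rfloor$ and $m_0=\lfloor m/2\rfloor-c$. Partition $\{1,\dots,m\}$ into groups $G_1,\dots,G_c$, each of size at least $\lfloor m/c\rfloor$. Put $C_j=G_1\cup\dots\cup G_j$ for $0\le j\le c$. Call a subset of $\{1,\dots,m\}$ \emph{free} if it contains no whole group. Let
\[
\mc X=\{x\mid x\text{ is free and }|x|=m_0+2j-1\text{ for some }1\le j\le c\}.
\]
Half of all subsets have a size of the required parity. By Chebyshev's inequality, only a fraction $O(m/c^2)$ have a size outside the required range. A fraction at most $c\,2^{-\lfloor m/c\rfloor}$ are not free. Hence $|\mc X|=(1-o(1))2^{m-1}=(1-o(1))2^{n-4}$.

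\smallskip\noindent
\emph{The words $u_A$.}
For $1\le j\le c$ and $y\subseteq\{1,\dots,m\}$, let $\theta_j(y)$ hold if $|y|\ge m_0+2j$, or if $|y|=m_0+2j-1$ and $y\in A$. Each $\theta_j$ is monotone, and $\theta_{j+1}$ implies $\theta_j$. Let $\rho_A(y)$ be the number of indices $j$ for which $\theta_j(y)$ holds. The program $u_A$ has two phases, listed in order of execution.
\begin{enumerate}
\item For $j=c,\dots,1$ and for each minimal set $S$ satisfying $\theta_j$, compute $r_0:=\bigwedge_{i\in S}r_i$. Then execute $r_i:=r_i\vee r_0$ for all $i\in C_j$.
\item Set $r_0:=1$. For $j=1,\dots,c$, compute $r_0:=r_0\wedge\bigwedge_{i\in G_j}r_i$ and copy $r_0$ to all registers of $G_j$. Finally set $r_0:=0$.
\end{enumerate}
Consider the first phase on input $y$. The rounds with $j>\rho_A(y)$ leave $r_1,\dots,r_m$ unchanged. Round $\rho_A(y)$ adds $C_{\rho_A(y)}$, and later rounds add nothing new. The second phase returns the largest $C_j$ contained in its input. Hence $f_{u_A}$ takes values in $\{C_0,\dots,C_c\}$, and $f_{u_A}(y)=C_{\rho_A(y)}$ for every free $y$.

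\smallskip\noindent
\emph{The words $v_x$.}
Let $x\in\mc X$ have size $m_0+2j-1$. It is contained in a free set of size $m-c\ge m_0+2c$. So there is a chain of free sets $x_0\subset\dots\subset x_c$ with $x_j=x$ and $|x_i|=m_0+2i$ for $i\ne j$. The program $v_x$ first permutes the registers so that, for each $i\ge1$, the value of one register of $G_i$ moves to a register of $x_i\setminus x_{i-1}$. It copies this value to the rest of $x_i\setminus x_{i-1}$. Finally, it sets the registers of $x_0$ to $1$ and those outside $x_c$ to $0$. Thus $f_{v_x}(C_i)=x_i$ for all $i$.

\smallskip
We have $\rho_A(x_i)=i$ for $i\ne j$. Moreover, $\rho_A(x)$ is $j$ if $x\in A$, and $j-1$ otherwise. So a positive word fixes all of $C_0,\dots,C_c$, while a negative word maps two of them to the same set.

In an infinite product of positive words there are no tests, and the branches through $C_0,\dots,C_c$ form a $(2c+1)$-witness. In an infinite product of negative words, every branch lies in $\{C_0,\dots,C_c\}$ at each boundary between two factors. A $(2c+1)$-witness on a suffix would occupy all $c+1$ sets at every late boundary. Two of its paths would then coincide at the preceding boundary, which is impossible.

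By Lemmas~\ref{lem:fool} and~\ref{lem:colors}, level $2c+1$ of the COCOA has at least $2^{|\mc X|}-1$ states. Fact~\ref{fact:cocoa} transfers the bound to tDPAs.
\end{proof}

\section{Translating WAA into LDBA}\label{sec:ldba}

An \emph{LDBA} is an NBA with transition-based acceptance that has a \emph{deterministic part}. This is a set of states that cannot be left, has at most one transition per state and letter, and contains all accepting transitions. We enter this part by $\varepsilon$-transitions, which can be removed without adding states.

Fix a WAA. For $x\subseteq Q$, let $\wt_j(x)$ be $|Q_j\cap x|$ if $Q_j$ is accepting, and $|Q_j\setminus x|$ otherwise. For a vector $\mathbf c$ with entries $c_j\in\{0,\dots,|Q_j|\}$, define
\begin{align*}
H_{\mathbf c}&=\{x\mid \wt_i(x)\ge c_i\text{ for all }i\},\\
H_{\mathbf c,j}&=\{x\mid \wt_i(x)\ge c_i\text{ for all }i<j,\text{ and }\wt_j(x)>c_j\}.
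\end{align*}

\begin{lemma}\label{lem:guess}
A word is accepted if and only if, for some $\mathbf c$, its forest $(f_{a_t})_t$ satisfies:
\begin{enumerate}
\item[(1)] some branch $x$ with $q_0\in x_0$ eventually stays in $H_{\mathbf c}$; and
\item[(2)] for every $j$, no branch eventually stays in $H_{\mathbf c,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne W$ be a branch, and let $Q_i$ be the first block on which the two sequences differ. Then $(x_t\cap Q_i)_t$ is a branch of the forest of Fact~\ref{fact:weak}, different from the top branch. By (F1),
\[
\wt_i(x_t)<\wt_i(W_t)\quad\text{for all large }t.\tag{$*$}
\]
Suppose $q_0\in W_0$, and put $c_j=\liminf_t\wt_j(W_t)$. Then $W$ satisfies (1). A branch that agrees with $W$ on the first $j$ blocks has $\wt_j=c_j$ infinitely often. A branch that first differs from $W$ on a block $i\le j$ has $\wt_i<c_i$ infinitely often, by $(*)$. So (2) holds.

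Conversely, let $x$ satisfy (1). If $x\ne W$, then $(*)$ shows that $W$ eventually stays in $H_{\mathbf c,i}$, which contradicts (2). Hence $x=W$ and $q_0\in W_0$.
\end{proof}

\begin{theorem}\label{thm:ldba}
A WAA $\mc A$ with $n$ states can be translated into an LDBA with $2^{O(2^n/\sqrt n)}$ states, in time $2^{O(2^n/\sqrt n)}\cdot\poly(|\mc A|)$. Some WAA over seven letters require $2^{\Omega(2^n/\sqrt n)}$ states.
\end{theorem}

\begin{proof}
The first part of the LDBA tracks $\Phi_u$. It can guess $\mathbf c$ and jump to the state $(\mathbf c,S,j,O)$ with $S=\Phi_u\cap H_{\mathbf c}$, $j=1$ and $O=2^Q$. On letter $a$, such a state is updated by
\[
S:=f_a^{-1}(S)\cap H_{\mathbf c},\qquad O:=f_a^{-1}(O)\cap H_{\mathbf c,j}.
\]
If $S$ becomes empty, there is no transition. If $O$ becomes empty, then the transition is accepting, $j$ advances cyclically through $1,\dots,r$, and $O$ is reset to $2^Q$.

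By (F2), some jump with the guess $\mathbf c$ starts an infinite run exactly when (1) holds. If (2) holds, every phase between two resets ends, again by (F2). If (2) fails for $j$, a sufficiently late phase for $j$ cannot end. So the LDBA is correct by Lemma~\ref{lem:guess}.

Each of $S$ and $O$ is the intersection of an up-set and a down-set. Indeed, this holds for $\Phi_u$, $H_{\mathbf c}$ and $H_{\mathbf c,j}$, and it is preserved by intersections and by preimages under monotone maps. There are at most $2^n$ vectors $\mathbf c$. Hence the LDBA has at most $D(n)+n2^nD(n)^4$ states, and Fact~\ref{fact:dedekind} gives the upper bounds.

For the lower bound, take the register block of Section~\ref{sec:lower}. Add one accepting initial state that loops on all letters and also requires $r_0$ on $\test$. The language consists of the words in which every test hits the top branch. Let $\mc X$ consist of the subsets of $\{1,\dots,m-1\}$ of size $\lfloor m/2\rfloor$. The program $v_x$ loads $x$. The program $u_A$ computes in $r_0$ whether the contents include a member of $A$, using $r_m$ for the conjunctions, and then executes $\test$. The test in $u_Av_x$ hits the top branch exactly when $x\in A$.

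Take an LDBA for this language, and remove the states that lie on no accepting run. Define $q\cdot u$ by the transitions of the deterministic part. Every accepting run ends in that part, so a survivor exists as in the proof of Lemma~\ref{lem:fool}. With fewer than $2^{|\mc X|}-1$ states, that proof gives a path labelled by a negative word. This path extends to an accepting run, which is impossible. Finally, $|\mc X|=\Omega(2^n/\sqrt n)$.
\end{proof}

\section{Translating Alternating Parity Automata into tDPA and COCOA}\label{sec:parity}

For $1\le k\le n$, let
\[
N(n,k)=k!\,(k+1)^{n-k+1}.
\]
This number is nondecreasing in $k$, and $N(n,n)=(n+1)!$.

Without weakness, the true branch need not be extremal. We find it by a recursion over the colors in the style of Zielonka~\cite{Zie98}. Each stage uses B\"uchi determinization, but on an NBA with few simultaneously reachable states. We therefore need the following form of the Safra--Piterman construction.

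\begin{fact}[{\cite{Saf88}, \cite[Section~3.2]{Pit07}}]\label{fact:safra}
Let $\mc N$ be an NBA with state-based acceptance that has a run on every word. There is an equivalent tDPA with the following property. If $R$ is the set of states that $\mc N$ can reach on a prefix, then the tDPA is in one of $|R|^{O(|R|)}$ states determined by $R$, and its last transition has color at most $2|R|+1$. Successors are computable in polynomial time.
\end{fact}

The states in question are the compact Safra trees with root label $R$, which have at most $|R|$ nodes. A step in which a node is marked or removed has color at most $2|R|-1$ in~\cite{Pit07}. We give the other steps color $2|R|+1$ in place of the largest odd color. This does not affect acceptance, because a node that is eventually never removed or renamed has a name at most $|R|$ at all late moments.

\subsection{Recursion over the colors}

We merge neighboring colors of equal parity and renumber, so that the colors are $1,\dots,k$ and all are used. We may assume that the chooser wins when the least color seen infinitely often is odd. Otherwise we dualize the automaton and complement the final tDPA.

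An \emph{$i$-arena} consists of sets $Z_t\subseteq\{q\mid\alpha(q)\ge i\}$, monotone maps $f_t:2^{Z_t}\to2^{Z_{t-1}}$, and sets of \emph{marked} states $M_t\subseteq Z_t$. Its game is defined as in Section~\ref{sec:prelim}, except that the chooser wins an infinite play if the least color seen infinitely often has the parity of $i$. The arena is \emph{successful} if she wins from some position $(t,q)$ with $q\in M_t$. A branch $x$ is \emph{marked} if $x_t\cap M_t\ne\emptyset$ for some $t$.

At stage $i$, write $y^-=y\setminus\alpha^{-1}(i)$. Every branch $x$ of an $i$-arena has a \emph{derived} $(i+1)$-arena. Its sets are $x_t^-$, all its states are marked, and its maps are
\[
y\mapsto x_{t-1}^-\setminus f_t(x_t\setminus y).
\]

\begin{lemma}\label{lem:zielonka}
An $i$-arena is successful if and only if it has a marked branch whose derived arena is not successful. In particular, a $k$-arena is successful if and only if it has a marked branch.
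\end{lemma}

\begin{proof}
For a branch $x$, consider the game $\Gamma_x$ on the sets $x_t^-$ with the maps
\[
y\mapsto x_{t-1}^-\cap f_t\big(y\cup(x_t\setminus x_t^-)\big)
\]
and the winning condition of the $i$-arena. Equivalently, the chooser must stay inside $x$, and she wins as soon as color $i$ is reached. The derived arena is the dual of $\Gamma_x$. So it is not successful exactly when the chooser wins $\Gamma_x$ from every position.

If she does, then she wins the original game from every position of $x$. At a position of color $i$ she picks the whole next set of $x$. Between such positions she follows a winning strategy of $\Gamma_x$. An infinite play either sees color $i$ infinitely often or eventually follows one such strategy.

Conversely, her winning region is a branch $x$. Winning strategies never leave it, so they also win $\Gamma_x$. If the arena is successful, this branch is marked.

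For $i=k$, all derived arenas have no positions, which gives the last claim.
\end{proof}

\subsection{Procedure and its cost}

We define tDPAs $\mc D_k,\dots,\mc D_1$ such that $\mc D_i$ accepts the successful $i$-arenas. The $t$th input letter is $(M_{t-1},Z_t,f_t)$, and the initial state depends on $Z_0$. Each state stores the current set $Z_t$, called its \emph{sort}. It also stores the up-set $E_t$, where $E_0=\emptyset$ and
\[
E_t=\{x\subseteq Z_t\mid f_t(x)\in E_{t-1}\text{ or }f_t(x)\cap M_{t-1}\ne\emptyset\}.
\]
A branch is marked exactly when it enters some $E_t$, and it then stays in these sets.

\paragraph{The automaton $\mc D_k$.}
It stores one more up-set $O$, initially empty. If $f_t^{-1}(O)\ne\emptyset$, this set becomes the new $O$, and the color is $2$. Otherwise $O$ is reset to $E_t$, and the color is $1$. If a marked branch exists, any late reset puts it into $O$, and no further reset occurs. If there are finitely many resets, (F2) gives a marked branch. So $\mc D_k$ is correct.

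\paragraph{The automaton $\mc D_i$ for $i<k$.}
The $t$th letter of a derived arena depends only on $f_t$ and $x_t$. So, as in \textsc{WAAtoDPA}, we can keep a table that runs $\mc D_{i+1}$ along the ancestors of every node. The entry for $x\subseteq Z_t$ is a state of sort $x^-$. Let $p_t(x)$ be the color of its last transition. By Lemma~\ref{lem:zielonka}, we must accept when some marked branch has an odd $\liminf_t p_t(x_t)$.

An NBA reading $(f_t,E_t,p_t)$ checks this. Its initial state is a waiting state with a loop on every letter. Its other states are pairs $(x,o)$ with $o$ odd, together with an acceptance bit. It may enter $(x,o)$ from $(f_t(x),o)$, and also from the waiting state if $x\in E_t$. Both moves require $o\le p_t(x)$, and the bit records whether $o=p_t(x)$. The automaton $\mc D_i$ runs the tDPA of Fact~\ref{fact:safra} for this NBA and uses its colors.

\begin{theorem}\label{thm:parity}
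An alternating parity automaton $\mc A$ with $n$ states and at most $k$ colors, $2\le k\le n$, can be translated into a tDPA and into its COCOA with $2^{O(B)}$ states, in time $2^{O(B)}\cdot\poly(|\mc A|)$. Here $B=N(n,k)\,n^3\log n$. For every fixed $k$, one can take $B=(k+1)^n/\sqrt n$.
\end{theorem}

\begin{proof}
Run $\mc D_1$ on the arena with $Z_t=Q$, $f_t=f_{a_t}$, $M_0=\{q_0\}$ and no other marks. With one extra initial state, this is a tDPA for $L(\mc A)$. It remains to count its states. Both bounds are nondecreasing in $k$, so we may assume that exactly $k$ colors remain after merging. If only one remains, at most $D(n)^2+1$ states are used.

Define $\gamma_k(Z)=1$ and
\[
\gamma_i(Z)=1+\sum_{x\subseteq Z}\big(\gamma_{i+1}(x^-)+1\big).
\]
By downward induction on $i$, transitions of $\mc D_i$ into sort $Z$ have colors at most $2\gamma_i(Z)+1$. Indeed, each $x\subseteq Z$ admits at most $\gamma_{i+1}(x^-)+1$ odd numbers $o$. So the NBA has at most $\gamma_i(Z)$ simultaneously reachable states, and Fact~\ref{fact:safra} applies. Allowing for the acceptance bit, these states come from a set of size at most $2\gamma_i(Z)$ that depends only on $Z$.

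Let $\beta_i(Z)$ be the logarithm of the number of reachable states of $\mc D_i$ of sort $Z$. Storing $E_t$ takes $2^{|Z|}\le\gamma_i(Z)$ bits for $i<k$. Hence
\[
\beta_k(Z)\le2\log D(|Z|),\qquad
\beta_i(Z)\le\sum_{x\subseteq Z}\beta_{i+1}(x^-)+O\big(\gamma_i(Z)\log\gamma_i(Z)\big).
\]

A \emph{descent} from $Y_i=Z$ is a sequence of sets $y_i,\dots,y_{k-1}$ with $y_j\subseteq Y_j$, where $Y_{j+1}=y_j\setminus\alpha^{-1}(j)$. Let $\nu_i(Z)$ be the number of descents. Then $\nu_k(Z)=1$ and $\nu_i(Z)=\sum_{x\subseteq Z}\nu_{i+1}(x^-)$. Induction gives $\gamma_i(Z)\le(2(k-i)+1)\nu_i(Z)$. Each state belongs to an initial segment of a descent, so $\nu_i(Z)\le k^n$. Unfolding the recurrence for $\beta$ now gives
\[
\beta_1(Q)\le\sum_{\text{descents from }Q}2\log D(|Y_k|)\;+\;O(k^2n\log k)\cdot\nu_1(Q).\tag{$\dagger$}
\]

Counting the possibilities for each state separately, and using that every color occurs, we get
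\[
\nu_1(Q)\le\sum_{\text{descents from }Q}2^{|Y_k|}=\prod_{q\in Q}(\alpha(q)+1)\le N(n,k).
\]
Since $\log D(s)\le2^s$, this proves the first bound.

For fixed $k$, the second term of $(\dagger)$ is $O(nk^n)$. At most $\binom ns(k-1)^{n-s}$ descents have $|y_{k-1}|=s$, and $Y_k\subseteq y_{k-1}$. By Fact~\ref{fact:dedekind}, the first term is at most a constant times
\[
\sum_{s=0}^n\binom ns(k-1)^{n-s}\frac{2^s}{\sqrt{s+1}}=(k+1)^n\;\mathbb E\big[(S+1)^{-1/2}\big],
\]
where $S$ is binomial with parameters $n$ and $2/(k+1)$. We have $\mathbb E[(S+1)^{-1}]\le\frac{k+1}{2(n+1)}$, so Jensen's inequality gives the second bound.

Successors can be computed in time polynomial in $N(n,k)$ and $|\mc A|$. The claims about time and COCOA follow with Fact~\ref{fact:cocoa}.
\end{proof}

\subsection{Lower bound for alternating parity automata}

\begin{proposition}\label{prop:paritylower}
For $n\ge9$ and $2\le k\le n$, there is an alternating parity automaton with $n$ states, at most $k$ colors and $O(n^2)$ letters whose COCOA has a level with at least $2^{s}-1$ states, where
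\[
s=\Omega\Big(\frac{N(n,k)}{(k+1)^9\sqrt n}\Big).
\]
The same bound holds for tDPAs and for the complement language.
\end{proposition}

\begin{proof}
Since $N(n,n-7)=\Omega(N(n,n))$, we may assume $k\le n-7$. Let $e\ge k$ be even, and use the colors $e-k+1,\dots,e$.

\smallskip\noindent
\emph{The automaton.}
There are $n-8$ \emph{data registers}: one of each color smaller than $e$, and $n-k-7$ of color $e$. There are four \emph{scratch registers} of color $e$, one of which is called $\out$. There are two \emph{read-only registers}, $z$ of color $e$ and $z'$ of color $e-1$. The last two states are the initial state $q_0$, of color $e-1$, and $q_\infty$, of color $e$.

The letters are $\#$ and the instructions $r:=\xi$. Here $r$ is a register that is not read-only, and $\xi$ is true, false, $r'$, $r\wedge r'$ or $r\vee r'$ for a register $r'$. On this instruction, $r$ moves to $\xi$ and all other registers loop. On $\#$, every register moves to
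\[
\psi=z'\vee(z\wedge\out).
\]
State $q_0$ moves to $q_0\vee q_\infty$ on instructions and to $q_0\vee\psi$ on $\#$. State $q_\infty$ loops on instructions and moves to false on $\#$.

\smallskip\noindent
\emph{The language.}
Consider the finite game that starts in a register and reads a program, that is, a word of instructions. Its outcome is $\win$ or $\lose$ if a player gets stuck. Otherwise the outcome is the least color visited. Order the outcomes by their value for the chooser:
\[
\lose\prec\dots\prec e-3\prec e-1\prec e\prec e-2\prec\dots\prec\win.
\]
For a color $p$, let $p\cdot y=\min(p,y)$ in the numerical order if $y$ is a color, and $p\cdot y=y$ otherwise. The map $y\mapsto p\cdot y$ is monotone for $\prec$. Hence the values of the finite games satisfy
\[
\val(r,\varepsilon)=\alpha(r),\qquad \val(r,au)=\alpha(r)\cdot\delta(r,a)[\val(\cdot,u)].
\]
Here $\vee$ and $\wedge$ denote maximum and minimum for $\prec$, and true and false denote $\win$ and $\lose$. So programs again run from right to left. A register of color $p$ holds values from $V_p=\{\lose,\win\}\cup\{e-k+1,\dots,p\}$. Writing $y$ into it stores $p\cdot y$.

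Call a program $u$ \emph{good} if $\val(\out,u)\succeq e$, and \emph{bad} otherwise. The value of $\psi$ is $e$ on good programs and $e-1$ on bad ones. We claim that the automaton recognizes
\[
K=\{w\mid w\text{ has finitely many occurrences of factors }\#u\#\text{ with }u\text{ a bad program}\}.
\]
Words with finitely many $\#$ are accepted through $q_\infty$. On other words, the chooser loses unless she eventually moves to $\psi$. The play then splits into rounds between consecutive letters $\#$. If almost all programs are good, she waits until after the last bad one, and then forces $\win$ or an even color in every round. If infinitely many are bad, the opponent forces an outcome $\preceq e$ in every round and $\preceq e-1$ in infinitely many. Then either the chooser gets stuck or the least color seen infinitely often is odd. This proves the claim.

The language $K$ is prefix-independent. Bad factors can be injected into any word, so the first level language of $K$ is $\Sigma^\omega$. For a word outside $K$, we can choose $J$ so that infinitely many bad factors stay intact. For a word in $K$, we can inject empty words. Hence the second level language of $K$ is $K$ itself. For the same reasons, $K$ is the first level language of its complement.

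\smallskip\noindent
\emph{The fooling set.}
A program can replace the value $y$ of a scratch register by $p\cdot y$. For $p=e$ there is nothing to do. For $p<e$, it saves the data register of color $p$ in another scratch register, passes $y$ through that data register, and restores it. Starting from $z$, which holds $e$, programs can therefore load any value of $V_p$ into a data register of color $p$ without changing the other data registers.

Let $r$ be a data register of color $p$, and let $h_r$ be the number of colors that are at most $p$. For each color $p'\le p$, the set $\{y\in V_p\mid p'\cdot y\succeq e\}$ is an up-set that contains $\win$ but not $\lose$. These $h_r$ sets are distinct, because $y=p'+1$ separates $p'$ from every larger color. Their least elements, together with $\lose$, give values $y_{r,0}\prec\dots\prec y_{r,h_r}$. Numbering the colors accordingly as $p_{r,1},\dots,p_{r,h_r}$, we obtain
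\[
p_{r,j}\cdot y_{r,l}\succeq e\iff l\ge j.
\]

The grid $\prod_r\{0,\dots,h_r\}$ has $k!\,(k+1)^{n-k-7}=N(n,k)/(k+1)^8$ points. The coordinate sum of a random point has standard deviation at most $k\sqrt n$. By Chebyshev's inequality, some value of the sum is taken on a fraction $\Omega(1/(k\sqrt n))$ of the grid. Let $\mc X$ be the set of points with this sum. It is an antichain.

Let $v_x$ load $y_{r,x_r}$ into each data register $r$. Let $u_A$ be the letter $\#$ followed by a program that computes
\[
\out:=\bigvee_{x'\in A}\ \bigwedge_{r:\,x'_r\ge1}p_{r,x'_r}\cdot r.
\]
Four scratch registers suffice for this. The program in $u_Av_x$ is good exactly when $x\ge x'$ for some $x'\in A$, that is, when $x\in A$. Lemma~\ref{lem:fool} applied to $K$, together with Fact~\ref{fact:cocoa}, proves the proposition with $s=|\mc X|$.
\end{proof}

For $k=2$, the automaton is a co-B\"uchi automaton and its dual is a B\"uchi automaton. So both classes cost $2^{\Theta(3^n/\sqrt n)}$.

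\section{Related Works}\label{sec:related}

The classical way to determinize an alternating automaton first removes alternation. For B\"uchi and weak automata, the construction of Miyano and Hayashi~\cite{MH84} gives an NBA with $O(3^n)$ states. Boker, Kupferman and Rosenberg~\cite{BKR10} proved this optimal for B\"uchi automata. Determinizing the NBA~\cite{Saf88,Pit07} gives $2^{O(n3^n)}$ states. Our results show that this composition is not optimal for either class. For parity automata, the same route gives $2^{2^{O(nk\log n)}}$ states; see~\cite{DK08} for the first step.

Sickert and Esparza~\cite{SE20} come closest to the bound of Theorem~\ref{thm:main}. They obtain deterministic B\"uchi or co-B\"uchi automata with $3^{2^n}$ states from WAA whose paths switch at most once between accepting and rejecting states. Theorem~\ref{thm:main} reaches $2^{O(2^n)}$ with no restriction on the number of switches.

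Several of our ingredients have earlier sources. The sequence of sets $W_t$ underlies the translations of WAA into backward deterministic automata by Preugschat and Wilke~\cite{PW17}, and into unambiguous automata by Li, Schewe and Vardi~\cite{LSV23}. Waiting until all nodes agree is a form of the breakpoint idea~\cite{MH84}. Nesting sets by age and taking the color from the oldest event goes back to Safra and Piterman. To our knowledge, the rule $U(F)$ and the resulting count in Lemma~\ref{lem:size} are new. Our LDBA follows the guess-and-verify pattern of Esparza, K\v{r}et\'insk\'y and Sickert~\cite{EKS20}, who guess sets of subformulas where we guess cardinalities. Lidell and Piterman~\cite{LP26} recently extended that approach to LTL with past.

Encoding a family of sets in a prefix and querying it by a suffix is the classical source of doubly exponential lower bounds~\cite{CKS81,KR11}. Lower bounds for deterministic automata do not automatically carry over to COCOA, which can be exponentially smaller than DPAs~\cite{KS15,Ehl26} and than layered automata~\cite{CLW26}. For this reason we compute the level languages and bound a single level.

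\paragraph{Comparison with the work of Ehlers and Khalimov~\cite{EK26}.}\mbox{}

\smallskip\noindent
\textbf{Input.} Their procedure takes a WAA of size $2^{O(n)}$, possibly obtained from an LDL formula. Under this assumption the factors $\poly(|\mc A|)$ in our bounds disappear, and all our lower-bound automata satisfy the size assumption. We also accept alternating parity automata.

\smallskip\noindent
\textbf{Output.} Both procedures produce the same COCOA, since it is canonical. They build the level languages first and derive the DPA from them. We build the DPA first and use~\cite{ES22}.

\smallskip\noindent
\textbf{Cost.} A state of their level-$\ell$ floating automaton holds $\ell$ sets of states of breakpoint automata. A state of our tDPA holds at most $8\cdot2^n$ bits in total, however many levels there are.

\section{Conclusion}\label{sec:conclusion}

Translating a WAA with $n$ states into its COCOA or into a DPA costs $2^{\Theta(2^n)}$. This lies strictly between the cost $2^{\Theta(2^n/\sqrt n)}$ of an LDBA and the cost $2^{\Theta(3^n/\sqrt n)}$ of determinizing alternating B\"uchi automata.

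Three questions remain. First, for WAA the logarithm of the worst-case tDPA size lies between $(1-o(1))2^{n-4}$ and $2^{n+3}$, and we do not know the exact constant. Second, when the number of colors grows with $n$, our exponents differ by a factor polynomial in $n$. Third, our bounds are tight in terms of automaton states. The upper bounds apply to LTL and LDL through their automata, but we make no claim of tightness in terms of formula length.

\end{document}
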